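\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\Frames}{\mathcal{PB}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}

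\begin{document}

\title[Shellability of partial basis complexes]{Shellability of partial basis complexes of freely decomposable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Day--Putman complex of partial bases of a free group is shellable. This strengthens the theorem of Br\"uck and Piterman that it is Cohen--Macaulay. More generally, we shell the frame complex of any finitely generated group relative to any free factor system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A simplicial complex is \emph{Cohen--Macaulay} if the complex and all its links are homotopy equivalent to wedges of spheres of the expected dimensions. The model example in group theory is the Tits building of $\operatorname{SL}_n(\mathbb{Q})$. For buildings, this topological property has a combinatorial reason. Bj\"orner \cite{Bj84} showed that they are \emph{shellable}: one can assemble them by gluing in one chamber at a time, always along a union of faces of codimension one.

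Shellability is strictly stronger than being Cohen--Macaulay. For instance, a triangulated dunce hat is Cohen--Macaulay and never shellable. For an infinite complex, a shelling also provides an exhaustion by \emph{finite} Cohen--Macaulay subcomplexes. This is not a formal consequence of high connectivity, since filling in a sphere may create new ones.

Several complexes with an action of $\Out(F_n)$, where $F_n$ is the free group of rank $n$, are known to resemble buildings at the level of homotopy types \cite{BG,BP}. The proofs compare these complexes with Culler--Vogtmann Outer space \cite{CV} through Quillen's fibre theorem, and they do not produce an order on the maximal simplices. In this article, we construct such an order for the complex of partial bases.

\subsection{The complex of Day--Putman}
We denote conjugacy classes by square brackets. The simplices of the \emph{complex of partial bases} $\mcB_n$ are the sets $\{[v_1],\dots,[v_m]\}$ such that $v_1,\dots,v_m$ are part of a basis of $F_n$. Day--Putman \cite{DP} used this complex to find generators for the Torelli subgroup of $\Aut(F_n)$, and they conjectured that it is $(n-2)$-connected. Br\"uck--Piterman \cite[Theorem 1.1]{BP} settled the conjecture by showing that $\mcB_n$ is Cohen--Macaulay. We improve their theorem as follows.

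\begin{theorem}\label{thm_bases}
The complex $\mcB_n$ is shellable. More precisely, its maximal simplices can be enumerated as $\Phi_1,\Phi_2,\dots$ in such a way that for $j\geq2$, the simplex $\Phi_j$ meets the union of its predecessors in a union of one or more faces of dimension $n-2$.
\end{theorem}

\subsection{Frame complexes}
Let $A$ be a finitely generated group. A set $\mcA=\{[A_1],\dots,[A_k]\}$ of conjugacy classes of non-trivial subgroups is a \emph{free factor system} if $A=A_1*\dots*A_k*H$ for suitable representatives $A_i$ and a free group $H$. The rank of $H$ is the \emph{corank} $\crk(\mcA)$. The cases $k=0$ and $\mcA=\{[A]\}$ are allowed. The simplices of the \emph{frame complex} $\Frames(A,\mcA)$ are the sets $\sigma$ of conjugacy classes of infinite cyclic subgroups such that $\sigma\cap\mcA=\emptyset$ and $\sigma\cup\mcA$ is a free factor system. By \cite[Theorem 1.3]{BP}, this complex is Cohen--Macaulay. Our result holds in the same generality; in particular, the groups $A_i$ may be infinite and may have torsion.

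\begin{theorem}\label{thm_frames}
For every finitely generated group $A$ and every free factor system $\mcA$, the complex $\Frames(A,\mcA)$ is shellable of dimension $\crk(\mcA)-1$. The shelling can be chosen to have order type at most $\omega$.
\end{theorem}

Initial segments of shellings are shellable, and pure shellable complexes are Cohen--Macaulay \cite[Section 11]{Bj95}. So we obtain:

\begin{corollary}
Both $\mcB_n$ and $\Frames(A,\mcA)$ are increasing unions of finite shellable, hence Cohen--Macaulay, subcomplexes of full dimension.
\end{corollary}

Our argument uses neither Outer space nor the results of \cite{BP}. It therefore also gives a new proof of the Day--Putman conjecture.

\subsubsection*{Relation between the theorems}
As in \cite{BP}, one passes from $\Frames(F_n,\emptyset)$ to $\mcB_n$ by doubling every vertex. This preserves shellability, so the work lies in Theorem~\ref{thm_frames}.

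For a one-edge free splitting $S$, let $X_S$ be the subcomplex of $X=\Frames(A,\mcA)$ spanned by the vertices that are elliptic in $S$. It is a smaller frame complex or a join of two such. We well-order the splittings and add the $X_S$ one after the other. The order is chosen such that the intersection of $X_S$ with the earlier pieces is accounted for by splittings compatible with $S$, which makes an induction possible. The difficulty is that $X_S$ has codimension one if $S$ is an HNN extension. It can then only be added together with further maximal simplices, and these reappear inside later pieces. We organise the additional simplices into \emph{patches}. A patch is generic when it is created, and its intersection with a later piece is either covered by earlier pieces or is again a patch.

\subsection{Related work}
Maazen \cite{Ma} proved the Cohen--Macaulay property for the complex of partial bases of $\mbZ^n$, and Sadofschi Costa \cite{SC} proved it for partial bases of $F_n$ that are not taken up to conjugacy. Since \cite{BP}, Br\"uck--Miller--Piterman \cite{BMP} have shown that the common basis complex of $F_n$ is a wedge of $(2n-3)$-spheres up to homotopy, and Br\"uck \cite{Br} has studied thickenings of the simplicial boundary of Outer space. These results concern homotopy types, and we know of no earlier shellability result for $\mcB_n$ with $n\geq3$. We do not decide whether the complex of \cite{SC} or the poset of all free factor systems is shellable.

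The tools in Section~\ref{sec_cuts} adapt classical ideas. Ordering splittings by translation lengths is central to \cite{CV}. Our weights combine a variant of Bergman's norm \cite{Be} with a count of crossing cuts as in Kr\"on's proof of Stallings' theorem \cite{Kr}. Lemma~\ref{lem_exchange} is a combinatorial form of the exchange of least area discs \cite{JR}. It is closely related to Hatcher's surgery of spheres \cite{Ha} and to the uncrossing of thin cuts by Dicks--Dunwoody \cite[Chapter II]{DD}.

\section{Cuts and splittings}\label{sec_cuts}

In this section, we construct the order on free splittings. Its two main properties are Lemma~\ref{lem_exchange} and Lemma~\ref{lem_generic_element}. We use Bass--Serre theory \cite{Se} and the theorems of Kurosh and Grushko freely.

\subsection{Shellings}
A \emph{complex} is a family of finite sets that is closed under taking subsets. We distinguish the void complex $\emptyset$ from $\{\emptyset\}$. We write $\ol\sigma$ for the complex of all subsets of $\sigma$, and $[\rho,\Phi]=\{\sigma:\rho\subseteq\sigma\subseteq\Phi\}$. The \emph{join} of two families of sets with disjoint ground sets is $\mcD*\mcD'=\{\sigma\cup\sigma':\sigma\in\mcD,\ \sigma'\in\mcD'\}$.

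\begin{definition}
A family $\mcD$ of finite sets is \emph{$r$-shellable} if it is a disjoint union of intervals $I_i=[\rho_i,\Phi_i]$ with $|\Phi_i|=r$, indexed by a (possibly empty) well-ordered set, such that $\sigma\in I_i$, $\tau\in I_j$ and $\sigma\subseteq\tau$ imply $i\leq j$.
\end{definition}

If $\mcD$ is a complex, this says that $I_j$ consists of the faces of $\Phi_j$ that lie in no earlier $\Phi_i$. So we recover the usual notion of a shellable complex of dimension $r-1$.

\begin{lemma}\label{lem_shelling}
\leavevmode
\begin{enumerate}
\item Let $(K_\alpha)_{\alpha\leq\gamma}$ be an increasing chain of complexes, indexed by ordinals, with unions at limit ordinals. If every $K_{\alpha+1}\sm K_\alpha$ is $r$-shellable, then so is $K_\gamma\sm K_0$.
\item The join of an $r$-shellable and an $r'$-shellable family is $(r+r')$-shellable.
\item A family of $r$-element sets is $r$-shellable. An $r$-shellable family $\mcD$ remains so if one deletes $r$-element sets that have no proper subset in $\mcD$.
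\item A countable $r$-shellable complex has a shelling of order type at most $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), concatenate the orders. For (2), order the joins of intervals lexicographically. In (3), the sets in question are intervals with one element.

For (4), say that $j$ depends on $i\neq j$ if $I_i$ contains a face of $\Phi_j$. Each index depends on finitely many others, and these are smaller. By K\H{o}nig's lemma, each index lies in a finite set that is closed under dependence. Cover the index set by a sequence of such sets and list them one after the other, each in its original order and omitting repetitions.
\end{proof}

\subsection{Splittings}
From now on, we fix $A$ and $\mcA$. The conjugates of the $A_i$ are called \emph{peripheral}. Consider the graph of groups with trivial edge groups that consists of a vertex with trivial group, $\crk(\mcA)$ loops at it, and $k$ edges joining it to vertices with groups $A_1,\dots,A_k$. Let $T$ be its Bass--Serre tree and $V$ the vertex set of $T$. Then $A$ acts freely on the edges of $T$ with finitely many orbits, and the non-trivial vertex stabilisers are the peripheral subgroups.

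A \emph{cut} is a non-empty proper subset $U\subset V$ such that the set $\delta U$ of edges between $U$ and its complement $U^c$ is finite. The \emph{corners} of two cuts $U,W$ are $U\cap W$, $U\cap W^c$, $U^c\cap W$ and $U^c\cap W^c$. The cuts \emph{cross} if all corners are non-empty, and are \emph{nested} otherwise. We never have $gU=U^c$: such a $g$ would preserve $\delta U$, hence have finite order, hence fix a vertex.

\begin{definition}
A \emph{splitting} is a set of the form $S=\{gU,gU^c:g\in A\}$, where $U$ is a cut that is nested with and different from $gU$ for all $g\neq1$. Two splittings are \emph{compatible} if no member of one crosses a member of the other.
\end{definition}

Let $\Sigma$ be a finite set of pairwise compatible splittings. Any two vertices of $T$ are separated by only finitely many of the cuts in $\bigcup\Sigma$. By \cite[Section II.1]{DD}, there are an $A$-tree $T_\Sigma$ and an equivariant map from $V$ to its vertex set such that taking preimages is a bijection from the half-trees of $T_\Sigma$ to $\bigcup\Sigma$. The edge stabilisers of $T_\Sigma$ are trivial and its edge orbits correspond to the elements of $\Sigma$. Removing an element from $\Sigma$ collapses its edge orbit. We write $\ell_S(g)$ for the translation length of $g$ in $T_S=T_{\{S\}}$, so the translation length in $T_\Sigma$ is $\sum_{S\in\Sigma}\ell_S(g)$.

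An element or subgroup is \emph{elliptic in $S$} if $\ell_S$ vanishes on it. Recall from \cite[I.6.5]{Se} that a finitely generated elliptic subgroup fixes a vertex, and that $g$ and $h$ have a common fixed vertex if $g$, $h$ and $gh$ are elliptic. A non-trivial element fixes at most one vertex.

We extend $\ell_S$ to arbitrary cuts. Every end of $T$ lies on a well-defined side of a cut $U$. If $g$ is hyperbolic in $T$, with attracting and repelling ends $g^+$ and $g^-$, let $\ell_U(g)$ be the number of cosets $h\gen g$ such that $U$ separates $hg^+$ from $hg^-$. This number is finite because $\delta U$ is finite and $A$ acts freely on edges. For other $g$, set $\ell_U(g)=0$. An edge of $T_S$ separates $g^mx$ from $g^{-m}x$, for a given vertex $x$ and all large $m$, exactly if $g$ is hyperbolic in $T_S$ and the edge lies on its axis. Hence $\ell_U=\ell_S$ for $U\in S$.

\subsection{Weights}
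For $H\subseteq V$, let $m_H(U)$ be $1$ if $H$ meets both $U$ and $U^c$, and $0$ otherwise. For an edge $\epsilon$ of $T$ with half-trees $H_\epsilon$ and $H_\epsilon^c$, the number $m_{H_\epsilon}(U)+m_{H_\epsilon^c}(U)-1$ is $1$ if $\epsilon$ lies strictly between two edges of $\delta U$, is $-1$ if $\delta U=\{\epsilon\}$, and is $0$ otherwise. So
\[
\mu(U)=1+\sum_\epsilon\big(m_{H_\epsilon}(U)+m_{H_\epsilon^c}(U)-1\big)
\]
is a non-negative integer, and fewer than $\mu(U)$ edges lie between any two distinct edges of $\delta U$.

Next, enumerate the $A$-orbits of two-element subsets of $V$, and for $\{x,y\}$ in the $j$-th orbit set $c(x,y)=2^{-j}/d_T(x,y)$. An edge of $T$ separates at most $d_T(x,y)$ pairs of this orbit. Thus
\[
\nu(U)=\sum_{x\in U,\ y\in U^c}c(x,y)
\]
satisfies $c_0|\delta U|\leq\nu(U)\leq|\delta U|$, where $c_0>0$ is the least value of $c$ on adjacent vertices.

\begin{definition}
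A \emph{weight} is a function on cuts of the form
\[
w(U)=\mu(U)+\nu(U)+\sum_{g\in A}\lambda_g\,\ell_U(g),
\]
where the $\lambda_g\geq0$ are real numbers, almost all zero.
\end{definition}

A weight is invariant under $A$ and under taking complements, so $w(S)$ is defined for a splitting $S$. The word \emph{lighter} always refers to a strict inequality.

\begin{lemma}\label{lem_weight}
The set of values of a weight $w$ is well-ordered. If $U$ and $W$ cross, then
\begin{equation}\label{eq_submodular}
w(U\cap W)+w(U\cup W)<w(U)+w(W).
\end{equation}
\end{lemma}

\begin{proof}
The weak form of \eqref{eq_submodular} holds for each $m_H$, and for the indicator function of separating two given vertices or ends. So it holds for all summands of $w$. For $\nu$ it is strict, because a pair with $x\in U\sm W$ and $y\in W\sm U$ contributes only to the right-hand side.

A sum of finitely many well-ordered sets of real numbers is well-ordered, so it remains to exclude a sequence with $\nu(U_1)>\nu(U_2)>\cdots$. Here $|\delta U_i|$ is bounded. After passing to a subsequence, $\delta U_i=\{h_{i1}\epsilon_1,\dots,h_{iq}\epsilon_q\}$ for fixed edges $\epsilon_s$, and each sequence $(h_{is}^{-1}h_{is'})_i$ is constant or injective. Group together the indices for which it is constant. As every finite non-empty set of edges is the boundary of a cut, we get
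\[
\delta U_i=g_{i1}\delta W_1\sqcup\dots\sqcup g_{ip}\delta W_p
\]
for fixed cuts $W_j$, where $(g_{ij}^{-1}g_{ij'})_i$ is injective for $j\neq j'$. A pair of vertices is separated by $U_i$ exactly if it is separated by an odd number of the $g_{ij}W_j$. Hence $\nu(U_i)\leq M:=\sum_j\nu(W_j)$. On the other hand, let $W_j$ separate $x$ from $y$. For large $i$, the segment $g_{ij}[x,y]$ contains no edge of $g_{ij'}\delta W_{j'}$ with $j'\neq j$. Its endpoints are then separated by $U_i$ and by none of these $g_{ij'}W_{j'}$. It follows that $\liminf\nu(U_i)\geq M\geq\nu(U_1)$, a contradiction.
\end{proof}

\subsection{Reducing incompatible splittings}
Fix a weight $w$. A \emph{reduction} of a splitting $S$ is a pair of splittings $S_1,S_2$, both lighter than $S$, such that $\ell_S\equiv\ell_{S_1}+\ell_{S_2}\pmod 2$.

\begin{lemma}\label{lem_exchange}
Let $S$ and $S'$ be incompatible splittings. After possibly interchanging them, $S$ has a reduction $S_1,S_2$ with the following properties.
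\begin{enumerate}
\item Each $S_i$ is compatible with $S$, and with every splitting that is compatible with both $S$ and $S'$.
\item Every element that is elliptic in both $S$ and $S'$ is elliptic in each $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint cuts $p,q$ with $p\cup q\neq V$, set $J(p,q)=w(p)+w(q)-w(p\cup q)$. If $q'\subsetneq q$ is a cut, then \eqref{eq_submodular} for $p\cup q'$ and $q$ gives $J(p,q')<J(p,q)$. So $J$ is strictly increasing in both arguments.

Consider the ordered pairs $(U,W)$ of crossing cuts of which one lies in $S$ and the other in $S'$. For such a pair, the finite subtrees spanned by $\delta U$ and $\delta W$ share an edge. Otherwise there would be a vertex $z$ such that no component of $T\sm\{z\}$ meets both subtrees, and the sides of $U$ and $W$ not containing $z$ would be disjoint. Hence there are finitely many orbits of such pairs. Choose one that minimises $J(U\cap W,U\sm W)$. We may assume that $U\in S$. Put $p=U\cap W$ and $q=U\sm W$. By monotonicity of $J$, no cut $U'\in S$ with $U'\subsetneq U$ crosses $W$. Since the complement of $U'$ meets both $W$ and $W^c$, we get:
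\begin{equation}\label{eq_innermost}
\text{every $U'\in S$ with $U'\subsetneq U$ is contained in $p$ or in $q$.}
\end{equation}

Let $p'=U^c\cap W^c$. Comparison with the pair $(W^c,U)$ gives $J(p,q)\leq J(q,p')$, that is, $w(p)-w(U)\leq w(p')-w(W)$. By \eqref{eq_submodular}, the sum of the two sides is negative. So $w(p)<w(U)$. Replacing $W$ by $W^c$ gives $w(q)<w(U)$.

Now consider the partition $\pi=\{U^c,p,q\}$ of $V$ and let $g\neq1$. We claim that there are $a\in\pi$ and $b\in g\pi$ with $a\cup b=V$. If $U\cap gU=\emptyset$, take $a=U^c$ and $b=gU^c$. If $gU\subsetneq U$, take $b=gU^c$ and let $a$ be the part that contains $gU$ by \eqref{eq_innermost}. The case $U\subsetneq gU$ is symmetric. In the remaining case, $gU^c\subsetneq U$ and $U^c\subsetneq gU$. By \eqref{eq_innermost}, $gU^c$ lies on one side of $W$, and $U^c$ lies on one side of $gW$. As $W$ and $gW$ are nested, there are $W_1,W_2\in\{W,W^c\}$ with $W_1\cap gW_2=\emptyset$. The set $gU^c$ meets $gW_2$, so it is not contained in $W_1$ and hence is disjoint from it. Likewise, $U^c$ is disjoint from $gW_2$. Thus $U^c\cup W_1$ and $g(U^c\cup W_2)$ are disjoint, and we take $a$ and $b$ to be their complements.

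By the claim, the two parts of $\pi$ other than $a$ are properly contained in $b$, and the two parts of $g\pi$ other than $b$ are properly contained in $a$. So every part of $\pi$ is nested with and different from every part of $g\pi$. Therefore $p$ and $q$ define splittings $S_1$ and $S_2$ that are compatible with $S$. Two ends are separated by $U$ if and only if they are separated by exactly one of $p$ and $q$, so $S_1,S_2$ is a reduction of $S$. Ends that are separated by neither $U$ nor $W$ are not separated by a corner, which gives (2).

Finally, let $Y$ be a cut that is nested with $U$ and $W$. Some side of $Y$ lies in a side of $U$, and some side of $Y$ lies in a side of $W$. These cannot be opposite sides of $Y$, because $U$ and $W$ cross. So a side of $Y$ lies in a corner, and $Y$ is nested with $p$ and $q$. This completes the proof of (1).
\end{proof}

\subsection{Generic elements}
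There can be infinitely many splittings of bounded weight. The following bounded cancellation argument handles all of them at once.

\begin{lemma}\label{lem_pumping}
Let $e\in A$ be hyperbolic in $T$ and not conjugate to $e^{-1}$. Let $g\in A$ and $N\geq0$. There is an $m_0$ such that for all $m\geq m_0$ and all splittings $S$ with $w(S)\leq N$,
\[
\ell_S(e^{m+1}g)=\ell_S(e^mg)+\ell_S(e).
\]
\end{lemma}

\begin{proof}
Fix an integer $L>N$. For $x,y\in V$, let $d_S(x,y)$ be the distance between their images in $T_S$. It counts the cuts of $S$, up to complement, that separate $x$ from $y$. Let $a,b,c,d$ lie in this order on a geodesic of $T$ with $d_T(b,c)\geq L$. Since $\mu(S)\leq N$, no cut of $S$ separates both $a$ from $b$ and $c$ from $d$. Hence
\[
d_S(a,d)-d_S(a,c)=d_S(b,d)-d_S(b,c).
\]
Call an oriented geodesic $(x_0,\dots,x_{L+1})$ in $T$ a \emph{window}, and call the number $d_S(x_0,x_{L+1})-d_S(x_0,x_L)$ its \emph{value}. By the identity above, the values are the increments of $d_S(x,\cdot)$ along any ray from $x$, after the first $L$ steps. So if $h$ is hyperbolic in $T$, then $\ell_S(h)=\lim_j d_S(x,h^jx)/j$ is the sum of the values of the positively oriented windows on the axis of $h$, taken modulo $\gen h$.

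We have $ge^+\neq e^-$, since otherwise $geg^{-1}$ and $e^{-1}$ would agree on a ray and hence be equal. Write the line from $e^-$ to $ge^+$ as a concatenation
\[
\gamma=(e^-,x]\cup[x,gy]\cup[gy,ge^+),
\]
where $x$ and $y$ lie on the axis of $e$ and $x\neq gy$. Choose $m_0$ such that $e^{m_0}x$ lies more than $L$ steps beyond $y$ on this axis. Let $m\geq m_0$ and $h=e^mg$. The three segments $[y,e^mx]$, $e^m[x,gy]$ and $h[y,e^mx]$ are consecutive on $e^m\gamma$. So the first two form a fundamental domain for the axis of $h$. Modulo $\gen h$, a window on this axis either lies in $[y,e^mx]$ or contains an edge of $e^m[x,gy]$. Windows of the second kind are the translates of the windows of $\gamma$ that contain an edge of $[x,gy]$, so their total value does not depend on $m$. The total value of those of the first kind grows by $\ell_S(e)$ when $m$ grows by one.
\end{proof}

\begin{lemma}\label{lem_generic_element}
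Let $C\leq A$ be finitely generated, and assume that some homomorphism $\chi\colon A\to\mbZ$ vanishes on the peripheral subgroups but not on $C$. Let $g\in A$ and $N\geq0$. Then there is $t\in Cg$ such that for every splitting $S$ with $w(S)\leq N$:
\begin{enumerate}
\item if $\ell_S(t)\leq1$, then $C$ is elliptic in $S$;
\item if $\ell_S(t)=0$, then $\gen{C,t}$ is elliptic in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements outside $\ker\chi$ satisfy the hypothesis of Lemma~\ref{lem_pumping}. Pick $e_0\in C\sm\ker\chi$, let $g_1,\dots,g_p$ generate $C$ and put $g_{p+1}=g$. Define $e_i=e_{i-1}^{m_i}g_i$, with $m_i$ so large that $\chi(e_i)\neq0$ and that Lemma~\ref{lem_pumping} applies to $e_{i-1}$, $g_i$ and all exponents $m\geq m_i-2$. Then $\ell_S(e_i)\geq2\ell_S(e_{i-1})$. If $\ell_S(e_i)=0$, then $e_{i-1}$, $e_{i-1}^{m_i-1}g_i$ and their product are elliptic. So $g_i$ and $e_i$ fix the unique vertex of $T_S$ fixed by $e_{i-1}$. By induction, $\ell_S(e_i)=0$ implies that $e_0,g_1,\dots,g_i$ have a common fixed vertex. Take $t=e_{p+1}$. Then (2) is the case $i=p+1$, and (1) follows from the case $i=p$.
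\end{proof}

\section{Subcomplexes of frame complexes}

\subsection{Regions}
A \emph{region} is a pair $(\Sigma,B)$, where $\Sigma$ is a finite set of pairwise compatible splittings and $B$ is the stabiliser of a chosen vertex $x$ of $T_\Sigma$. Then $B$ is a free factor of $A$, and every peripheral subgroup lies in $B$ or meets it trivially. By the Kurosh theorem, those that lie in $B$ form a free factor system $\mcA_B$ of $B$. We set
\[
X(B)=\Frames(B,\mcA_B)\quad\text{and}\quad r(B)=\crk(\mcA_B).
\]
Free factors are malnormal, so $X(B)$ is a subcomplex of $\Frames(A,\mcA)$. All its maximal simplices have $r(B)$ vertices. If $r(B)\geq1$, then Lemma~\ref{lem_generic_element} applies to $B$. We denote a vertex $[\gen t]$ simply by $t$, and for a simplex $\sigma$ we put $\ell_S(\sigma)=\sum_{t\in\sigma}\ell_S(t)$.

Throughout this section, we fix a region $(\Sigma,B)$ and a weight $w$, and write $X=X(B)$ and $r=r(B)$. Let $\mcS$ be the set of splittings that are compatible with all elements of $\Sigma$. For $S\in\mcS$, define
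\[
X_S=\{\sigma\in X:\ell_S(\sigma)=0\}.
\]
Let $\Delta\subseteq\mcS$ be finite and pairwise compatible. The preimage of $x$ in $T_{\Sigma\cup\Delta}$ is a $B$-tree $T^B_\Delta$ with at most one edge orbit for each element of $\Delta$. Its translation length function is $\sum_{D\in\Delta}\ell_D$, and each of its vertex stabilisers $C$ gives a region $(\Sigma\cup\Delta,C)$.

\begin{lemma}\label{lem_join}
If $C_1,\dots,C_p$ are the vertex groups of the graph of groups $B\backslash T^B_\Delta$, then $\bigcap_{D\in\Delta}X_D=X(C_1)*\dots*X(C_p)$.
\end{lemma}

\begin{proof}
The group $B$ is the free product of the $C_j$ and a free group, which gives one inclusion. Conversely, let $\sigma$ lie in the intersection. Every subgroup represented in $\mcA_B\cup\sigma$ fixes a unique vertex of $T^B_\Delta$ and meets the other vertex stabilisers trivially. By the Kurosh theorem, those that lie in $C_j$ form a free factor system of $C_j$.
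\end{proof}

In particular, every $S\in\mcS$ is of one of three types with respect to $B$.
\begin{itemize}
\item \emph{Inessential}: $B$ is elliptic in $S$, and $X_S=X$.
\item \emph{Separating}: $B=B_1*B_2$ with non-trivial vertex groups $B_1,B_2$. Here $X_S=X(B_1)*X(B_2)$ and $r=r(B_1)+r(B_2)$.
\item \emph{Non-separating}: $B=B'*\mbZ$ with vertex group $B'$. Here $X_S=X(B')$ and $r=r(B')+1$.
\end{itemize}
Note that $S$ is non-separating if and only if $\ell_S$ takes an odd value on $B$.

\begin{lemma}\label{lem_cover}
Every non-maximal simplex $\sigma$ of $X$ lies in $X_S$ for some non-separating $S\in\mcS$.
\end{lemma}

\begin{proof}
Write $B=B'*\gen t$, where $B'$ contains representatives of all classes in $\mcA_B\cup\sigma$. In $T_\Sigma$, equivariantly blow up $x$ to the Bass--Serre tree of this HNN extension. This is possible because edge stabilisers are trivial. The peripheral subgroups remain elliptic, so the map from $V$ lifts equivariantly to the new tree. Each new edge lies on the axis of a conjugate of $t$, so its two half-trees have non-empty preimages in $V$. These preimages are pairwise nested cuts. They have trivial stabilisers: an element $g\neq1$ that preserves a cut has finite order, so it fixes a vertex of the new tree, and the half-tree not containing this vertex is disjoint from its $g$-translate. We obtain a splitting $S\in\mcS$ with $\ell_S(\sigma)=0$ and $\ell_S(t)=1$.
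\end{proof}

\subsection{Closed families}

\begin{definition}
A subset $\mcU\subseteq\mcS$ is \emph{closed} if $w$ is bounded on it and the following hold.
\begin{enumerate}
\item[(C1)] If $S_1,S_2\in\mcS$ is a reduction of an element of $\mcU$, then $S_1\in\mcU$ or $S_2\in\mcU$.
\item[(C2)] If $S\in\mcS$ is non-separating and lighter than some element of $\mcU$, then $S\in\mcU$.
\end{enumerate}
We write $Z(\mcU)=\bigcup_{S\in\mcU}X_S$.
\end{definition}

The next lemma is the reason for allowing the terms $\lambda_g\ell_U(g)$ in a weight.

\begin{lemma}\label{lem_restriction}
Let $\mcU$ be closed, let $(\Sigma',B')$ be a region with $\Sigma\subseteq\Sigma'$ and $B'\leq B$, and let $E\subset A$ be finite. Let $\mcU'$ consist of the elements of $\mcU$ that are compatible with $\Sigma'$ and in which all elements of $E$ are elliptic. Then $\mcU'$ is closed for $(\Sigma',B')$ and the weight $w'(U)=w(U)+\lambda\sum_{g\in E}\ell_U(g)$, where $\lambda>0$ is any upper bound for $w$ on $\mcU$.
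\end{lemma}

\begin{proof}
We have $w'=w$ on $\mcU'$. If a splitting is $w'$-lighter than $S\in\mcU'$, then all elements of $E$ are elliptic in it, and it is $w$-lighter than $S$. Moreover, a splitting that is non-separating for $B'$ is non-separating for $B$. So (C1) and (C2) are inherited.
\end{proof}

\begin{lemma}\label{lem_trace_Z}
Let $\mcU$ and $\mcU\cup\{S\}$ be closed. Then every $\sigma\in Z(\mcU)\cap X_S$ lies in $X_{S'}$ for some $S'\in\mcU$ that is compatible with $S$.
\end{lemma}

\begin{proof}
Choose $S'\in\mcU$ of least weight with $\sigma\in X_{S'}$. If it is not compatible with $S$, then Lemma~\ref{lem_exchange} gives a reduction $S_1,S_2\in\mcS$ of $S$ or of $S'$ with $\sigma\in X_{S_1}\cap X_{S_2}$. By (C1) and minimality, it is not a reduction of $S'$. So $S_1$ and $S_2$ are compatible with $S$ and lighter than $S$, and by (C1) one of them lies in $\mcU$.
\end{proof}

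\subsection{Patches}
Let $\eta$ be a non-empty simplex of $X$. A splitting $D\in\mcS$ is \emph{dual to $t$ in $\eta$} if $t\in\eta$ and $\ell_D(t)=\ell_D(\eta)=1$. It is a \emph{lightest dual} if it has least weight with this property. A \emph{dual system} for $\eta$ is a pairwise compatible family $\Delta=(D_t)_{t\in\eta}$ such that $D_t$ is dual to $t$ in $\eta$.

For a dual system, each $t\in\eta$ has translation length one in $T^B_\Delta$, so the edge of $B\backslash T^B_\Delta$ that belongs to $D_t$ is a loop. Thus this graph is a rose. We call its vertex group $C$ the \emph{group} of $\Delta$. The group $B$ is the free product of $C$ and suitable representatives of the vertices of $\eta$. Hence $r(C)=r-|\eta|$, and
\[
P(\eta,\Delta)=\ol\eta*X(C)=\ol\eta*\bigcap_{t\in\eta}X_{D_t}
\]
is a subcomplex of $X$ of full dimension.

\begin{lemma}\label{lem_dual}
Let $D$ be a lightest dual to $t$ in $\eta$.
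\begin{enumerate}
\item $D$ is compatible with every lightest dual to a vertex of $\eta$ in $\eta$.
\item If $S\in\mcS$ is incompatible with $D$ and $\ell_S(\eta)=0$, then $S$ has a reduction $S_1,S_2\in\mcS$ such that each $S_i$ is compatible with $S$, satisfies $\ell_{S_i}(\eta)=0$, and has $X_S\cap X_D\subseteq X_{S_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\in\mcS$ be incompatible with $D$. Apply Lemma~\ref{lem_exchange} to $S$ and $D$ with the weight $w'(U)=w(U)+\lambda\ell_U(\eta)$, where $\lambda>\max\{w(S),w(D)\}$. Suppose that it yields a reduction $S_1,S_2$ of $D$. Then $w'(S_i)<2\lambda$, so $\ell_{S_i}(\eta)\leq1$. As $\ell_{S_1}(t)+\ell_{S_2}(t)$ is odd, one of the $S_i$ is dual to $t$ in $\eta$. It is $w$-lighter than $D$, a contradiction. If $S$ is a lightest dual as well, then the same argument excludes a reduction of $S$. This proves (1). In (2), we get a reduction of $S$ with $w'(S_i)<w(S)<\lambda$, so $\ell_{S_i}(\eta)=0$ and $w(S_i)<w(S)$.
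\end{proof}

\begin{definition}
A \emph{patch} is a pair $(\eta,\Delta)$, where $\Delta$ is a dual system for $\eta$ that consists of lightest duals. We call $\eta$ its \emph{apex}, and we use the same letter for a patch and for the complex $P(\eta,\Delta)$.

A \emph{configuration} $(\mcU,\mcH)$ consists of a closed set $\mcU$ and a set $\mcH$ of patches such that their dual systems lie in $\mcU$ and any two distinct patches intersect inside $Z(\mcU)$. Its complex is
\[
K(\mcU,\mcH)=Z(\mcU)\cup\bigcup_{P\in\mcH}P.
\]
\end{definition}

A face of $P(\eta,\Delta)$ that omits $t\in\eta$ lies in $X_{D_t}$. So in a configuration,
\begin{equation}\label{eq_apex}
\text{every face of a patch that is not in $Z(\mcU)$ contains the apex.}
\end{equation}
For example, $\Frames(F_2,\emptyset)$ is the Farey graph. There, $X_S$ is a single vertex for non-separating $S$, and patches are edges that serve to connect these vertices.

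\begin{lemma}\label{lem_trace}
Let $(\mcU,\mcH)$ be a configuration. Let $S\in\mcS$ be non-separating with vertex group $B'$, and assume that $\mcU\cup\{S\}$ is closed. Then $K(\mcU,\mcH)\cap X_S$ is the complex of a configuration $(\mcU',\mcH')$ for the region $(\Sigma\cup\{S\},B')$ and the weight $w$, with $\mcU'\subseteq\mcU$.
\end{lemma}

\begin{proof}
Let $\mcU'$ be the set of elements of $\mcU$ compatible with $S$. It is closed by Lemma~\ref{lem_restriction}. By Lemma~\ref{lem_trace_Z}, the subcomplex $Z(\mcU')$ of $X(B')$ equals $Z(\mcU)\cap X_S$.

Let $P=(\eta,\Delta)\in\mcH$ be such that $P\cap X_S$ has a face $\sigma\notin Z(\mcU)$. Then $\eta\subseteq\sigma$, so $\ell_S(\eta)=0$. If some $D\in\Delta$ were incompatible with $S$, then Lemma~\ref{lem_dual}(2) and (C1) would give $S_i\in\mcU$ with $\sigma\in X_{S_i}$. Hence $\Delta\subseteq\mcU'$. The elements of $\Delta$ remain lightest duals in the smaller region. So $(\eta,\Delta)$ is a patch there, and its complex is $P\cap X_S$. Let $\mcH'$ be the set of these patches.
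\end{proof}

\begin{definition}
Let $\Delta$ be a dual system for $\eta$ with group $C$. The pair $(\eta,\Delta)$ is \emph{$N$-generic} if either $r(C)=0$, or every splitting $S$ with $w(S)\leq N$ (not necessarily in $\mcS$) satisfies:
\begin{enumerate}
\item[(G1)] if $\ell_S(\eta)\leq1$, then $C$ is elliptic in $S$;
\item[(G2)] if $\ell_S(\eta)=0$, then $B$ is elliptic in $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_generic}
Let $(\eta,\Delta)$ be $N$-generic and $P=P(\eta,\Delta)$. Let $(\mcU,\mcH)$ be a configuration with $w\leq N$ on $\mcU$.
\begin{enumerate}
\item If $\Delta'$ is a dual system for $\eta$ with $w\leq N$ on $\Delta'$, then $(\eta,\Delta')$ is $N$-generic and $P(\eta,\Delta')=P$.
\item If $\Delta\subseteq\mcU$, then $P$ is the complex of an $N$-generic patch $(\eta,\Delta')$ with $\Delta'\subseteq\mcU$.
\item If $\eta\in Z(\mcU)$, then $P\subseteq Z(\mcU)$. If $\eta\in Q\sm Z(\mcU)$ for some $Q\in\mcH$, then $P\subseteq Q$. In particular, $\eta\in K(\mcU,\mcH)$ implies $P\subseteq K(\mcU,\mcH)$.
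\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ and $C'$ be the groups of $\Delta$ and $\Delta'$. If $r(C)=0$, then $r(C')=0$ and both complexes equal $\ol\eta$. Otherwise, $C$ is elliptic in every element of $\Delta'$ by (G1), so $C\leq C'$ after conjugation. By the Kurosh theorem, $C$ is a free factor of $C'$. Both groups have rank $\rk(B)-|\eta|$ by the Grushko theorem, so they are equal.

(2) Replace each element of $\Delta$ that is not a lightest dual by a lightest one. The replacements lie in $\mcU$ by (C2). We get a dual system by Lemma~\ref{lem_dual}(1), and (1) applies.

(3) Every $S\in\mcU$ with $\ell_S(\eta)\leq1$ satisfies $X(C)\subseteq X_S$; this is trivial if $r(C)=0$. The first assertion follows. For the second, let $Q=(\theta,\Gamma)$. Then $\theta\subseteq\eta$ by \eqref{eq_apex}. Every $D\in\Gamma$ has $\ell_D(\eta\sm\theta)=0$ and $\ell_D(\eta)=1$. So $\ol{\eta\sm\theta}*X(C)\subseteq X_D$ for all $D\in\Gamma$, which means that $P\subseteq Q$.
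\end{proof}

\section{Proof of the main theorems}

The theorems will follow from part (a) of the next proposition. Part (b) is needed for the induction.

\begin{proposition}\label{prop_main}
Let $(\mcU,\mcH)$ be a configuration for a region $(\Sigma,B)$ and a weight $w$.
\begin{enumerate}
\item[(a)] The family $X(B)\sm K(\mcU,\mcH)$ is $r(B)$-shellable.
\item[(b)] If $N\geq0$ and $w\leq N$ on $\mcU$, then there is a set $\mcG$ of $N$-generic patches such that $(\mcU,\mcH\cup\mcG)$ is a configuration whose complex is $r(B)$-shellable.
\end{enumerate}
\end{proposition}

The complex of the configuration $(\emptyset,\emptyset)$ is void, so (a) includes the statement that $X(B)$ is shellable.

\subsection*{Proof of Proposition~\ref{prop_main}}
We use induction on the minimal number $\rk(B)$ of generators of $B$, treating all $\Sigma$ and all weights simultaneously. By the Grushko theorem, the induction hypothesis applies to every region whose group is a proper free factor of $B$. We keep the notation $X$, $r$ and $\mcS$, and use Lemma~\ref{lem_shelling}(1) and (2) without further mention. The main step is to add a single non-separating splitting.

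\begin{claim}\label{claim_nonsep}
Let $(\mcU,\mcH)$ be a configuration and let $S\in\mcS$ be non-separating. Assume that $\mcU^+=\mcU\cup\{S\}$ is closed and that $w\leq N$ on $\mcU^+$. Then there is a set $\mcG$ of $N$-generic patches such that $(\mcU^+,\mcH\cup\mcG)$ is a configuration and $K(\mcU^+,\mcH\cup\mcG)\sm K(\mcU,\mcH)$ is $r$-shellable.
\end{claim}

\begin{proof}
Write $K=K(\mcU,\mcH)$. If $X_S\subseteq K$, take $\mcG=\emptyset$. So assume that $X_S\not\subseteq K$. We first enlarge $K$ until its intersection with $X_S$ is shellable, and then attach a cone over $X_S$.

Let $B'$ and $(\mcU',\mcH')$ be as in Lemma~\ref{lem_trace}. By (b) for $B'$, there is a set $\mcG'$ of $N$-generic patches of that region such that $(\mcU',\mcH'\cup\mcG')$ is a configuration with $(r-1)$-shellable complex $L$. Discard from $\mcG'$ all patches contained in $K\cap X_S$; this does not change $L$. By Lemma~\ref{lem_generic}(3), the apex of a remaining patch is not in $K$. In particular, it is not in $Z(\mcU')$, so it lies in no other patch of $\mcG'$.

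Let $Q=(\eta,\Delta)\in\mcG'$, with group $C\leq B'$. The quotient of $T^B_{\Delta\cup\{S\}}$ is a rose, consisting of the rose of $\Delta$ and one further loop. Let $y$ be a vertex of this tree with stabiliser $C$, and let $g\in B$ move $y$ to a neighbour across an edge belonging to $S$. Every $t\in Cg$ does the same. So $B=B'*\gen t$, and $\Delta\cup\{S\}$ is a dual system for $\eta\cup\{t\}$ with group $C$. If $r(C)=0$, take $t=g$. Otherwise choose $t$ by Lemma~\ref{lem_generic_element}. Then $(\eta\cup\{t\},\Delta\cup\{S\})$ is $N$-generic. Indeed, for $r(C)\geq1$, condition (G1) is immediate. In the situation of (G2), both $B'$ and $\gen{C,t}$ are elliptic, and they fix the same vertex because $C\neq1$. Put
\[
\widehat Q=P(\eta\cup\{t\},\Delta\cup\{S\})=\ol{\{t\}}*Q.
\]

A face of $\widehat Q$ that does not contain $\eta$ lies in $X_D$ for some $D\in\Delta\subseteq\mcU$, and hence in $K$. In particular, $t$ is a vertex of $K$. A face that contains $\eta$ lies neither in $K$ nor in $\widehat R$ for another $R\in\mcG'$, because $\widehat R\cap X_S=R$. These faces form the family $\{\eta\}*\ol{\{t\}}*X(C)$, which is $r$-shellable by (a) for $C$. Adding the $\widehat Q$ in any well-order, we obtain a complex $K_1$ such that $K_1\sm K$ is $r$-shellable and $K_1\cap X_S=L$. All vertices of $K_1$ lie in $K\cup X_S$.

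Next, choose a stable letter $v$ for $S$, so that $B=B'*\gen v$ and $\ell_S(v)=1$. If $r(B')\geq1$, choose it in its coset $B'v$ by Lemma~\ref{lem_generic_element}. Then $(\{v\},\{S\})$ is $N$-generic, with complex $P_0=\ol{\{v\}}*X_S$. Since $X_S\not\subseteq K$, Lemma~\ref{lem_generic}(3) shows that $v$ is not a vertex of $K$. So it is not a vertex of $K_1$ either. Let $K_2=K_1\cup(\ol{\{v\}}*L)$ and $K_3=K_1\cup P_0$. Then
\[
K_2\sm K_1=\{\{v\}\}*L\quad\text{and}\quad K_3\sm K_2=\ol{\{v\}}*(X_S\sm L).
\]
The first family is $r$-shellable by the choice of $L$, and the second by (a) for $B'$. Hence $K_3\sm K$ is $r$-shellable.

By Lemma~\ref{lem_generic}(2), $P_0$ and the $\widehat Q$ are $N$-generic patches with dual systems in $\mcU^+$. Let $\mcG$ be the set of these. The apex of $P_0$ lies in no other patch of $\mcH\cup\mcG$, and the apex of $\widehat Q$ lies in no other patch of $\mcH\cup\mcG\sm\{P_0\}$. As a face of a patch that is not in $Z(\mcU^+)$ contains the apex, $(\mcU^+,\mcH\cup\mcG)$ is a configuration. Its complex is $K_3$.
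\end{proof}

\subsubsection*{Proof of (a)}
By Lemma~\ref{lem_weight}, we can well-order the non-separating splittings in $\mcS\sm\mcU$ as $(S_\alpha)_{\alpha<\gamma}$ with non-decreasing weights. For $\alpha<\gamma$, the sets $\mcU_\alpha=\mcU\cup\{S_\beta:\beta<\alpha\}$ and $\mcU_{\alpha+1}$ are closed. Here (C1) holds because, by parity, every reduction of a non-separating splitting has a non-separating entry. Apply Claim~\ref{claim_nonsep} to the $S_\alpha$ in turn, each time with a suitable $N$, and take unions at limit ordinals. This gives a complex $K_\gamma$ that contains $X_S$ for all non-separating $S$, and for which $K_\gamma\sm K(\mcU,\mcH)$ is $r$-shellable. By Lemma~\ref{lem_cover}, $X\sm K_\gamma$ consists of maximal simplices, so it is $r$-shellable as well. This proves (a).

\subsubsection*{Proof of (b)}
If $\mcU$ contains an inessential splitting, then $K(\mcU,\mcH)=X$ is shellable by (a), and we take $\mcG=\emptyset$. Assume from now on that it does not. We first ignore $\mcH$.

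\begin{claim}\label{claim_scratch}
There is a configuration $(\mcU,\mcG_0)$ with $N$-generic patches whose complex is $r$-shellable.
\end{claim}

\begin{proof}
Well-order $\mcU$ with non-decreasing weights. All initial segments $\mcU_\alpha$ are closed. Starting from $(\emptyset,\emptyset)$ and taking unions at limits, we construct an increasing chain of configurations $(\mcU_\alpha,\mcH_\alpha)$ with $N$-generic patches, such that successive differences of their complexes $K_\alpha$ are $r$-shellable. Let $S$ be the element of $\mcU$ that follows $\mcU_\alpha$. If $S$ is non-separating, use Claim~\ref{claim_nonsep}. If it is separating, with vertex groups $B_1$ and $B_2$, we add no patches and have to show that $X_S\sm K_\alpha$ is $r$-shellable.

Let $\mcU^1$ (respectively $\mcU^2$) be the set of elements of $\mcU_\alpha$ that are compatible with $S$ and in which $B_2$ (respectively $B_1$) is elliptic. Every $S'\in\mcU_\alpha$ compatible with $S$ lies in one of these sets, because the edges belonging to $S'$ are collapsed to at most one of the two vertex orbits of $T^B_{\{S\}}$. Ellipticity of $B_i$ can be tested on a finite set, namely on generators and their pairwise products. So by Lemma~\ref{lem_restriction}, $\mcU^i$ is closed for $(\Sigma\cup\{S\},B_i)$ and a suitable weight. Writing $Z_i=Z(\mcU^i)\subseteq X(B_i)$, Lemma~\ref{lem_trace_Z} gives
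\[
X_S\sm Z(\mcU_\alpha)=(X(B_1)\sm Z_1)*(X(B_2)\sm Z_2).
\]
This family is $r$-shellable by (a) for $B_1$ and $B_2$.

Suppose that one of its members $\sigma$ lies in a patch of $\mcH_\alpha$, with apex $\eta$ and group $C$. Then $\eta\subseteq\sigma$, so $\ell_S(\eta)=0$. As $B$ is not elliptic in $S$, genericity forces $r(C)=0$. Thus $\sigma=\eta$ has $r$ elements, and its proper faces lie in $Z(\mcU_\alpha)$. By Lemma~\ref{lem_shelling}(3), $X_S\sm K_\alpha$ is $r$-shellable.
\end{proof}

Write $Z=Z(\mcU)$ and $L=K(\mcU,\mcG_0)$. For $P\in\mcH$, let $\mcG_P$ be the set of all $Q\in\mcG_0$ with $P\cap Q\not\subseteq Z$. Let $Q\in\mcG_P$ have apex $\theta$. Then $\theta\in P$ by \eqref{eq_apex}, and Lemma~\ref{lem_generic}(3) gives first $\theta\notin Z$ and then $Q\subseteq P$. Therefore, for $\mcG=\mcG_0\sm\bigcup_{P}\mcG_P$, the pair $(\mcU,\mcH\cup\mcG)$ is a configuration with complex $L\cup\bigcup_{P\in\mcH}P$. The families $P\sm L$ are pairwise disjoint, so the following claim completes the proof of (b) and of Proposition~\ref{prop_main}.

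\begin{claim}
For every $P=(\eta,\Delta)\in\mcH$, the family $P\sm L$ is $r$-shellable.
\end{claim}

\begin{proof}
We may assume that $P\not\subseteq L$. Let $C$ be the group of $\Delta$. By \eqref{eq_apex},
\[
P\sm L=\{\eta\}*(X(C)\sm L'),\quad\text{where }L'=\{\tau\in X(C):\eta\cup\tau\in L\}.
\]
By (a) for $C$, it suffices to show that $L'$ is the complex of a configuration for the region $(\Sigma\cup\Delta,C)$. Let $\mcU'$ be the set of $S\in\mcU$ that are compatible with $\Delta$ and satisfy $\ell_S(\eta)=0$. By Lemma~\ref{lem_restriction}, it is closed for the weight $w'(U)=w(U)+\lambda\ell_U(\eta)$, where $\lambda>N$.

Let $\tau\in X(C)$ with $\eta\cup\tau\in Z$, and choose $S\in\mcU$ of least weight with $\eta\cup\tau\in X_S$. By Lemma~\ref{lem_dual}(2) and (C1), $S$ is compatible with $\Delta$. Hence
\begin{equation}\label{eq_link}
\{\tau\in X(C):\eta\cup\tau\in Z\}=Z(\mcU')\subseteq X(C).
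\end{equation}

The other faces of $L'$ come from patches $Q=(\theta,(E_u)_{u\in\theta})$ in $\mcG_P$. We saw that $\theta\in P\sm Z$, so $\eta\subseteq\theta$ and $\theta'=\theta\sm\eta\in X(C)$. Each $D_t\in\Delta$ is dual to $t$ in $\theta$. It is a lightest such dual, because every dual to $t$ in $\theta$ is also one in $\eta$. By Lemma~\ref{lem_dual}(1), the union of $\Delta$ and $\Gamma=(E_u)_{u\in\theta'}$ is a dual system for $\theta$. By Lemma~\ref{lem_generic}(1), $Q=P(\theta,\Delta\cup\Gamma)$. Since $P\not\subseteq L$, it follows that $\theta'\neq\emptyset$.

We have $\Gamma\subseteq\mcU'$. A dual to $u$ in $\theta'$ that is $w'$-lighter than $E_u$ would be a dual to $u$ in $\theta$ that is $w$-lighter than $E_u$, which is impossible. So $(\theta',\Gamma)$ is a patch for $(\Sigma\cup\Delta,C)$ and $w'$. Its complex is $\{\tau\in X(C):\eta\cup\tau\in Q\}$. By \eqref{eq_link}, the patches obtained from distinct $Q$ intersect inside $Z(\mcU')$. Together with $\mcU'$, they form a configuration with complex $L'$.
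\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm_frames}]
Apply Proposition~\ref{prop_main}(a) to the region $(\emptyset,A)$, the weight $\mu+\nu$ and the configuration $(\emptyset,\emptyset)$. It shows that $\Frames(A,\mcA)$ is $\crk(\mcA)$-shellable. The complex is countable, so the statement about the order type follows from Lemma~\ref{lem_shelling}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bases}]
The map $[v]\mapsto[\gen v]$ from the vertices of $\mcB_n$ to those of $\Frames(F_n,\emptyset)$ has fibres $\{[v],[v^{-1}]\}$. A set of vertices is a simplex of $\mcB_n$ if and only if it is mapped bijectively to a simplex. Take a shelling of $\Frames(F_n,\emptyset)$, and filter $\mcB_n$ by the preimages of its initial segments. The preimage of an interval $[\rho,\Phi]$ is a join of $n$ families: $\{\{[v]\},\{[v^{-1}]\}\}$ for each vertex of $\rho$, and $\{\emptyset,\{[v]\},\{[v^{-1}]\}\}$ for each vertex of $\Phi\sm\rho$. Each of these is $1$-shellable. The theorem follows from Lemma~\ref{lem_shelling}(1), (2) and (4).
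\end{proof}

\end{document}
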